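\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{streamagain}{Theorem~\ref{thm:stream}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newtcolorbox{defbox}{colback=blue!4,colframe=blue!25,boxrule=0.6pt,arc=0pt}
\newtcolorbox{priorbox}{colback=yellow!8,colframe=yellow!60!gray,boxrule=0.6pt,arc=0pt}
\newtcolorbox{resultbox}{colback=green!4,colframe=green!30!gray,boxrule=0.6pt,arc=0pt}

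\newcommand{\opt}{\operatorname{opt}}
\newcommand{\Ent}{\mathbb{H}}

\newcommand{\mainstatement}{For every integer $k\ge1$, every assignment graph with
$n\ge2$ clients has an $O(k\,n^{7/22+1/k}\log n)$-load-balancing sparsifier with at most
$10kn$ edges. The implied constant is absolute.}
\newcommand{\streamstatement}{A deterministic algorithm can compute a
$4\lceil n^{1/3}\rceil$-load-balancing sparsifier with $O(n\log n)$ edges in one pass over
the edges, using $O(n\log^2 n)$ bits of space.}

\title{Simple Sparsification for Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a bipartite graph between $n$ clients and some servers, a load-balancing sparsifier is
a subgraph that approximately preserves the optimal maximum server load for every set of
clients. Hoppenworth, Mahabadi, and Tarnawski recently proved that $O(n\log^3 n)$ edges
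suffice for approximation $O(n^{1/3-\varepsilon_0})$, where $\varepsilon_0\approx0.007$. They
also showed that approximation $\widetilde O(n^{1/3})$ is possible in one streaming pass. We
give short, self-contained proofs of both theorems, with better bounds:
\begin{itemize}
  \item Approximation $O(n^{1/3-\varepsilon_0})$ is possible with $O(n)$ edges, for every fixed
  $\varepsilon_0<1/66\approx0.015$.
  \item Approximation $4\lceil n^{1/3}\rceil$ is possible in one pass, storing $O(n\log n)$ edges.
\end{itemize}
The first result is the main one. Its proof consists of a greedy construction and a few lines
of Shannon entropy. These take the place of the linear programming duality, normalization,
stronger dispersion lemma, and density increment in the earlier proof.
\end{abstract}

\section{Introduction}

In load balancing, each client must be sent to one of the servers able to handle it, and the
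busiest server should receive as few clients as possible.

\begin{defbox}
\begin{definition}[Load balancing]
An \emph{assignment graph} is a bipartite graph $G=(C\cup S,E)$ on clients $C$ and servers $S$
in which no client is isolated. We write $\opt(G)$ for the least $q$ such that the clients can
be mapped to adjacent servers with no server used more than $q$ times.
\end{definition}
\end{defbox}

We would like to discard most edges of $G$ before learning which clients need to be served.

\begin{defbox}
\begin{definition}[Load-balancing sparsifier~\cite{KR,ABLLW}]
A spanning subgraph $H$ of $G$ is an \emph{$A$-load-balancing sparsifier} if
$\opt(H[X\cup S])\le A\cdot\opt(G[X\cup S])$ for all $X\subseteq C$.
\end{definition}
\end{defbox}

Let $n=|C|$. Konrad and Ros\'en~\cite{KR} achieved $A=O(n^{1/3})$ with $2n$ edges. Assadi,
Bernstein, Langley, Lau, and Wang~\cite{ABLLW} showed that with $\widetilde O(n)$ edges one
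cannot in general do better than $A=n^{1/4-o(1)}$. The exponent $1/3$ stood until the
following theorem of Hoppenworth, Mahabadi, and Tarnawski.

\begin{priorbox}
\begin{theorem}[\cite{HMT}]\label{thm:prior}
For some absolute $\varepsilon_0>0$, all $n$-client assignment graphs have
$O(n^{1/3-\varepsilon_0})$-load-balancing sparsifiers with $O(n\log^3n)$ edges.
\end{theorem}
\end{priorbox}

Their argument allows any $\varepsilon_0<1/138$, and to our knowledge it is the only proof so
far. Our main contribution is a much shorter proof, which also gives a stronger statement.

\begin{resultbox}
\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}
\end{resultbox}

\noindent
Since $7/22=1/3-1/66$, taking $k$ to be a large constant proves Theorem~\ref{thm:prior} for any
$\varepsilon_0<1/66$, with only $O(n)$ edges. Like Theorem~\ref{thm:prior}, this is an
existence result, and we make no claim about running time. The reduction of~\cite{KR} turns it
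into a protocol for two players who each hold part of the edge set.

\begin{resultbox}
\begin{corollary}\label{cor:comm}
For every fixed $\varepsilon_0<1/66$, load balancing has a deterministic one-way protocol with
approximation $O(n^{1/3-\varepsilon_0})$ and a message of $O(n\log n)$ bits.
\end{corollary}
\end{resultbox}

The second main result of~\cite{HMT} is a one-pass algorithm with approximation
$O(n^{1/3}\log^{5/3}n)$ that stores $O(n\log^2n)$ edges. We simplify this too, by an argument
independent of Theorem~\ref{thm:main}.

\begin{resultbox}
\begin{theorem}\label{thm:stream}
\streamstatement
\end{theorem}
\end{resultbox}

\paragraph{What remains open?}
The best exponent for sparsifiers of near-linear size now lies between $1/4$ and $7/22$. It is
conjectured in~\cite{HMT} that $O(n\log n)$ edges give approximation $O(n^{1/4})$. We do not
settle this.

\paragraph{Related Work.}
Our greedy construction builds an ordered version of the \emph{matching contractors}
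of~\cite{ABLLW}, in which a matching is compared only with earlier ones. Behnezhad and
Ghafari~\cite{BG} introduced the analogous relaxation of Ruzsa--Szemer\'edi graphs for dynamic
matching. Grouping the matchings into rounds, with one edge per client in each round, is a
feature of the lower-bound constructions in~\cite{ABLLW,HMT}.

Using entropy to bound a set by its projections goes back at least to Shearer's
lemma~\cite{CGFS}. Our Lemma~\ref{lem:proj} has the same form as the sums-differences
inequalities of Katz and Tao~\cite{KT}, which also have entropy formulations~\cite{GR}. Within
its proof, inequality~\eqref{eq:pair} is an entropy version of the basic dispersion lemma
of~\cite{HMT}, and the way we combine it with~\eqref{eq:triple} parallels their second warm-up.
The new steps are to exchange the roles of servers and matchings, and to chain the two
resulting bounds.

Our streaming algorithm keeps the two-level plan of~\cite{KR}, which~\cite{HMT} first carried
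out in a stream. At each level we use the fixed-capacity greedy rule from the streaming
algorithm of~\cite{KR}.

\paragraph{AI Disclosure.}
The proofs and text of this paper were produced by an AI system, Claude.

\section{Technical Overview}

This section is informal, and the proofs do not depend on it.

\subsection{The Sparsifier Upper Bound}

The proof in~\cite{HMT} first passes to matching contractors through the duality theorem
of~\cite{ABLLW}. It then regularizes the contractor and proves a dispersion bound that is
effective for small matchings. For large matchings, it extracts a smaller contractor and
repeats both steps. We work directly in $G$, and the sizes of the matchings play no role.

\paragraph{Greedy Rounds.}
By Hall's theorem, a sparsifier can fail only because some client set has a matching in $G$ but
few neighbors in $H$. In each round we pick a maximal disjoint family of such sets, called
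\emph{blocks}, and add their matchings to $H$. Clients in no block retire. It suffices to show
that a constant number of rounds retires half of the remaining clients.

A client that survives round $i$ has a block $B_i$ and a server $R_i$ in that round. The pair
$(R_i,B_i)$ identifies the client. For $i<j$, however, the pair $(R_i,B_j)$ takes few values,
because the blocks of round $j$ were chosen for having few neighbors.

\paragraph{Entropy Argument.}
Pick a random survivor, and let $N$ be its entropy. The exponent $1/3$ corresponds to
$\Ent(R_i,B_j)=2N/3$ for $i<j$. In this borderline case, submodularity shows that \emph{two
later blocks determine an earlier server}. The conditions are symmetric, so also \emph{two
earlier servers determine a later block}. With five rounds we get
\[
  (B_4,B_5)\ \longrightarrow\ (R_1,R_2)\ \longrightarrow\ B_3 ,
\]
so $(R_3,B_4,B_5)$ identifies the client. By symmetry we may assume $\Ent(R_3)\ge N/2$, and
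then this triple has entropy at most $2\cdot\frac23N-\frac12N=\frac56N$, a contradiction.
Keeping track of the slack gives $7/22$.

\subsection{The Streaming Algorithm}

The algorithm of~\cite{HMT} sorts edges into degree buckets at both levels, and its analysis
combines two charging inequalities by Cauchy--Schwarz and H\"older. We instead fix the ratio of
the two levels' capacities to be $\lceil n^{1/3}\rceil$ and try all scales in parallel. The
analysis becomes a count of three kinds of clients.

\section{Preliminaries}

Logarithms are in base two, and $N_H(X)$ is the neighborhood of $X$ in $H$. In the
\emph{one-way model}, Alice and Bob each hold part of $E$, and Bob must output an assignment
after one message from Alice. In the \emph{streaming model}, the edges are read once, in an
arbitrary order. In both models the vertices are known beforehand and have $O(\log n)$-bit
names.

A set $X\subseteq C$ is \emph{matchable} if a matching of $G$ covers it. The following
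criterion appears in~\cite{ABLLW}. We include its proof.

\begin{lemma}[Expansion criterion]\label{lem:hall}
Let $A$ be a positive integer and $H$ a spanning subgraph of $G$. If $|X|\le A|N_H(X)|$ for
every matchable $X$, then $H$ is an $A$-load-balancing sparsifier.
\end{lemma}
\begin{proof}
Let $W\subseteq C$ and $q=\opt(G[W\cup S])$. Every $Z\subseteq W$ is a union of $q$ matchable
sets, so $|Z|\le qA|N_H(Z)|$. Hall's theorem, applied with $qA$ copies of each server, gives
$\opt(H[W\cup S])\le qA$.
\end{proof}

We write $\Ent$ for Shannon entropy and use only the following textbook
facts~\cite[Chapter~2]{CT}. A variable with at most $m$ values has entropy in $[0,\log m]$, and
a uniform variable on $m$ values has entropy $\log m$. The chain rule states that
$\Ent(U,V)=\Ent(U)+\Ent(V\mid U)$. Conditional entropy is nonnegative, and conditioning on more
variables never increases it. Consequently $\Ent(U,V)\le\Ent(U)+\Ent(V)$, and
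\begin{equation}\label{eq:submod}
  \Ent(U,V,W)\le\Ent(U,V)+\Ent(U,W)-\Ent(U).
\end{equation}

\section{The Sparsifier Upper Bound}

We recall the statement to be proved.

\begin{resultbox}
\begin{mainagain}
\mainstatement
\end{mainagain}
\end{resultbox}

Fix $k$, and set
\[
  t:=4k+1,\qquad \gamma:=\frac{7+6/k}{22},\qquad \alpha:=2n^{\gamma}.
\]
The analysis needs one lemma, which we prove in Section~\ref{sec:proj}.

\begin{lemma}[Projection Lemma]\label{lem:proj}
Let $R_1,B_1,\dots,R_t,B_t$ be functions on a nonempty finite set $Y$. Suppose that
\begin{enumerate}
  \item for every $i$, the map $y\mapsto(R_i(y),B_i(y))$ is injective; and
  \item for all $i<j$, the map $y\mapsto(R_i(y),B_j(y))$ takes at most $m$ values.
\end{enumerate}
Then $|Y|^{1-\gamma}\le m$.
\end{lemma}

\subsection{The Greedy Construction}

Let $C_0:=C$, and let $H_0$ be the graph on $C\cup S$ with no edges. Round $j=1,2,\dots$
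proceeds as follows.

\begin{defbox}
\begin{enumerate}
  \item Call $X\subseteq C_{j-1}$ \emph{bad} if it is matchable and
  $|X|>\alpha|N_{H_{j-1}}(X)|$.
  \item Choose an inclusion-maximal family $\mathcal B_j$ of pairwise disjoint bad sets. These
  are the \emph{blocks} of round $j$. Let $C_j$ be their union.
  \item For each block $X$, choose a matching of $G$ with client set $X$. Add these matchings
  to $H_{j-1}$ to obtain $H_j$.
\end{enumerate}
\end{defbox}

Thus $C_0\supseteq C_1\supseteq\cdots$, and round $j$ adds at most $|C_j|$ edges.

\begin{claim}\label{clm:halve}
For every $p\ge0$, we have $|C_{p+t}|\le|C_p|/2$.
\end{claim}
\begin{proof}
We may assume that $Y:=C_{p+t}$ is nonempty. For $c\in Y$ and $p<j\le p+t$, let $B_j(c)$ be the
block of round $j$ containing $c$, and let $R_j(c)$ be the partner of $c$ in that block's
matching. Clients in the same block have different partners, so $(R_j,B_j)$ is injective.

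If $p<i<j\le p+t$, then the edge $(c,R_i(c))$ lies in $H_{j-1}$, so
$R_i(c)\in N_{H_{j-1}}(B_j(c))$. The number of values of $(R_i,B_j)$ is therefore at most
\[
  \sum_{X\in\mathcal B_j}|N_{H_{j-1}}(X)|
  \le\sum_{X\in\mathcal B_j}\frac{|X|}{\alpha}
  \le\frac{|C_p|}{\alpha}.
\]
Lemma~\ref{lem:proj}, applied to these $t$ rounds, gives
$|Y|\le|Y|^{\gamma}|C_p|/\alpha\le|C_p|/2$.
\end{proof}

\subsection{Deducing the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T:=t(\lfloor\log n\rfloor+1)$ and $H:=H_T$. By Claim~\ref{clm:halve}, the set $C_T$ is
empty and
\[
  |E(H)|\le\sum_{j=1}^{T}|C_j|\le t\Bigl(n+\frac n2+\frac n4+\cdots\Bigr)=2tn\le10kn.
\]
Let $X$ be matchable, and partition it into the sets $X_j:=X\cap(C_{j-1}\setminus C_j)$ for
$1\le j\le T$. Each $X_j$ is a matchable subset of $C_{j-1}$ that avoids every block of round
$j$. By maximality of $\mathcal B_j$, it was not bad in that round. Hence
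\[
  |X|=\sum_{j=1}^T|X_j|\le\sum_{j=1}^T\alpha|N_{H_{j-1}}(X_j)|\le T\alpha|N_H(X)|.
\]
Now apply Lemma~\ref{lem:hall} with $A=\lceil T\alpha\rceil=O(k\,n^{7/22+1/k}\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
As in~\cite{KR}, Alice ignores the clients for which she has no edge and sends an
$A$-load-balancing sparsifier of the rest of her graph. By Theorem~\ref{thm:main}, $O(n)$ edges
suffice for $A=O(n^{1/3-\varepsilon_0})$. Take an optimal assignment of $G$. The clients that
use Alice's edges can be reassigned within the sparsifier at load at most $A\cdot\opt(G)$, and
the others can keep Bob's edges. So Bob can find an assignment of load at most $(A+1)\opt(G)$.
\end{proof}

\subsection{Proof of the Projection Lemma}\label{sec:proj}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Give $Y$ the uniform distribution, so that all the functions become random variables. Put
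$N:=\log|Y|$ and $h:=\log m$. By the hypotheses, any tuple containing both $R_i$ and $B_i$ has
entropy $N$, and $\Ent(R_i,B_j)\le h$ whenever $i<j$.

\medskip\noindent\emph{Step 1: choosing five indices.}
Cover $[0,N]$ by $k$ intervals of length $N/k$. Five of the $4k+1$ numbers $\Ent(R_i)$ lie in a
common interval. Keep only these five indices, and rename them $1,\dots,5$ in increasing order.
Since $\Ent(R_j)+\Ent(B_j)\ge N$ for each $j$, we have
\begin{equation}\label{eq:balance}
  \Ent(R_i)+\Ent(B_j)\ge N-N/k\qquad\text{for all }i,j\in\{1,\dots,5\}.
\end{equation}
Both hypotheses and~\eqref{eq:balance} are preserved by the \emph{reflection} that exchanges
$R_i$ with $B_{6-i}$ for all $i$. We use no other property of the five indices.

\medskip\noindent\emph{Step 2: two variables nearly determine a third.}
Let $i<j<\ell$. Applying~\eqref{eq:submod} with $U=R_i$, and then with $U=B_\ell$, gives
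\begin{align}
  \Ent(R_i,B_j,B_\ell)&\le 2h-\Ent(R_i),\label{eq:triple}\\
  N=\Ent(R_j,B_j,B_\ell)&\le\Ent(B_j,B_\ell)+h-\Ent(B_\ell).\label{eq:pair}
\end{align}
Set $\delta:=3h-2N+N/k$. Adding~\eqref{eq:triple} and~\eqref{eq:pair} and
using~\eqref{eq:balance} yields the first inequality below, and reflection yields the second:
\begin{equation}\label{eq:determine}
  \Ent(R_i\mid B_j,B_\ell)\le\delta
  \qquad\text{and}\qquad
  \Ent(B_\ell\mid R_i,R_j)\le\delta
  \qquad\text{for all }i<j<\ell.
\end{equation}

\medskip\noindent\emph{Step 3: chaining.}
One of $R_3$ and $B_3$ has entropy at least $N/2$. After reflecting if necessary, it is $R_3$.
Reveal $(R_3,B_4,B_5)$, then $R_1$, then $R_2$, and finally $B_3$. The revealed tuple contains
$R_3$ and $B_3$, so the chain rule, \eqref{eq:triple}, and~\eqref{eq:determine} give
\begin{align*}
  N&\le\Ent(R_3,B_4,B_5)+\Ent(R_1\mid B_4,B_5)+\Ent(R_2\mid B_4,B_5)+\Ent(B_3\mid R_1,R_2)\\
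   &\le\Bigl(2h-\frac N2\Bigr)+3\delta
    \;=\;11h-\frac{13N}{2}+\frac{3N}{k}.
\end{align*}
Hence $22h\ge(15-6/k)N$, that is, $h\ge(1-\gamma)N$.
\end{proof}

\begin{remark}
Step~2 alone shows $\delta\ge0$, which recovers the exponent $1/3$ as $k\to\infty$. Five
indices are needed to go further, as a coordinate version of the four-round construction
in~\cite{HMT} shows. Let $Y=\{0,1\}^6$, with coordinates indexed by the edges of $K_4$. Let
$R_i$ read the three edges at vertex $i$, and let $B_i$ read the other three. Then $(R_i,B_i)$
is injective, while $(R_i,B_j)$ takes $2^4=|Y|^{2/3}$ values for $i\ne j$.
\end{remark}

\section{The Streaming Algorithm}

We turn to our second theorem.

\begin{resultbox}
\begin{streamagain}
\streamstatement
\end{streamagain}
\end{resultbox}

\subsection{The two-slot algorithm}

Let $w:=\lceil n^{1/3}\rceil$. For each $v\in\{1,2,4,\dots\}$ with $v\le w$, we run a separate
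copy of the rule below. In each copy, every client $c$ has two slots $f(c)$ and $g(c)$. A slot
starts empty, can hold one server, and never changes once filled.

\begin{defbox}
When the edge $(c,s)$ is read, perform both steps in order.
\begin{enumerate}
  \item If $f(c)$ is empty and fewer than $wv$ clients have $f=s$, set $f(c):=s$.
  \item If $f(c)$ is filled, $g(c)$ is empty, and fewer than $v$ clients have
  $(f,g)=(f(c),s)$, set $g(c):=s$.
\end{enumerate}
\end{defbox}

The output $H$ joins each client to the servers in its slots, over all copies. It also contains
the first edge of each client in the stream.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
The algorithm stores $O(n\log n)$ server names, and the counts it needs can be recomputed from
them. This gives the bounds on size and space.

Let $X$ be a nonempty matchable set, and let $\mu(c)$ be the partner of $c\in X$ in a matching
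that covers $X$. Put $\tau:=|N_H(X)|\ge1$ and $\rho:=\min(\tau,w)$. Consider the copy with
$w/2<v\rho\le w$. Classify each $c\in X$ by the state of its slots just after the edge
$(c,\mu(c))$ is processed.
\begin{itemize}
  \item \emph{Neither slot is filled.} Then $wv$ clients have $f=\mu(c)$. At most $n/(wv)$
  servers ever reach this count. Since $\mu$ is injective, there are at most
  $n/(wv)\le w^2/v\le2w\rho\le2w\tau$ such clients.
  \item \emph{Only $f(c)$ is filled}, say with $r\in N_H(X)$. Then $v$ clients have
  $(f,g)=(r,\mu(c))$. At most $wv$ clients ever have $f=r$, so each $r$ allows at most $w$
  values of $\mu(c)$. There are at most $w\tau$ such clients.
  \item \emph{Both slots are filled.} Then $f(c),g(c)\in N_H(X)$. By the two capacities, each
  value of $f(c)$ accounts for at most $\min(wv,\tau v)=v\rho\le w$ such clients. There are at
  most $w\tau$ in total.
\end{itemize}
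Therefore $|X|\le4w|N_H(X)|$, and Lemma~\ref{lem:hall} finishes the proof.
\end{proof}

\end{document}
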